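\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=blue]{hyperref}
\newcommand{\St}{\operatorname{St}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\cind}{\operatorname{c-Ind}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Cc}{C_c^\infty}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Ql}{\overline{\mathbb Q}_\ell}
\newcommand{\one}{\mathbf1}
\newcommand{\mf}{\mathfrak}
\newcommand{\mb}{\mathbf}
\newcommand{\mc}{\mathcal}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
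\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\title[The restriction conjectures of Liu and Prasad]{The restriction conjectures of Liu and Prasad for finite and $p$-adic reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $U$ be the unipotent radical of a minimal parabolic subgroup of a connected reductive group, and let $A$ be a maximal split torus normalizing it. Liu and Prasad conjectured that the restrictions to $AU$ and to $U$ of uniform representations over finite fields, and of stable representations over local fields, are linear combinations of representations induced from $A$-stable subgroups. We prove both conjectures for all connected reductive groups over all finite fields, and for all quasi-split groups over finite extensions of $\Q_p$. Over a finite field, we show that the Green functions span the same space as the permutation characters attached to ideals of positive roots. Over a $p$-adic field, we determine for every connected reductive group exactly which virtual representations have the conjectured restriction to $AU$, and we give a formula for it. A stable supercuspidal representation of the nonsplit $\SO_5$ shows that the conjectures can fail for groups that are not quasi-split.
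\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $F$ be a finite field of characteristic $p$ or a finite extension of $\Q_p$, and let $\mb G$ be a connected reductive $F$-group. Choose a maximal $F$-split torus $\mb A$, with centralizer $\mb M$, and a minimal parabolic subgroup $\mb B=\mb M\mb U$. Ordinary letters denote groups of $F$-points, and $B_0:=AU$. Representations are complex and smooth, and induction is unnormalized. For a character $\psi$ of a subgroup $N$, we write $\pi_{N,\psi}$ for the largest quotient of $\pi$ on which $N$ acts by $\psi$.

Following \cite[\S7]{LP26}, for $H=B_0$ or $U$ let $\mc R(H)$ be the abelian category of $H$-subquotients of finite-length representations of $G$. Let $K_0(U)$ be the Grothendieck group of $\mc R(U)$. For a character $\omega$ of the center $Z$ of $G$, let $K_0^\omega(B_0)$ be the Grothendieck group of the objects of $\mc R(B_0)$ on which $Z\cap A$ acts by $\omega$.

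A \emph{virtual representation} $\Pi$ is a finite complex linear combination of irreducible representations of $G$, and $\Pi_\omega$ is its part with central character $\omega$. Over a finite field, $\Pi$ is \emph{uniform} if it is a linear combination of Deligne--Lusztig characters. Over a local field, $\Pi$ is \emph{stable} if its character is constant on strongly regular stable conjugacy classes. Liu and Prasad proposed the following two statements \cite[Conjectures~10.2 and~10.3]{LP26}, of which the first implies the second.

\begin{conjecture}[Liu--Prasad]\label{conj}
Let $\Pi$ be uniform if $F$ is finite, and stable if $F$ is local.
\begin{enumerate}
\item[(A)] For every $\omega$, the class $[\Pi_\omega|_{B_0}]\in K_0^\omega(B_0)\otimes\C$ is a linear combination of classes $[\cind_{AV}^{B_0}\chi]$, where $V\subset U$ is a closed subgroup normalized by $A$, and $\chi$ is a character of $A$ equal to $\omega$ on $Z\cap A$.
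\item[(B)] The class $[\Pi|_U]\in K_0(U)\otimes\C$ is a linear combination of classes $[\cind_V^U\one]$, with $V$ as in \textup{(A)}.
\end{enumerate}
\end{conjecture}

In \cite{LP26} these identities are proved for $\GL_n$, for principal series and for the Steinberg representation, and they are shown to pass through parabolic induction. That paper also reports calculations for the finite groups $\mathrm U_3$, $\Sp_4$ and $\Sp_6$ ($p$ odd for the last two), and $G_2$ ($p>3$). Our first result settles the finite case, with no condition on the group or the field.

\begin{theorem}\label{thm:finite}
Conjecture~\ref{conj} holds for every connected reductive group over a finite field. More precisely, write $\mb T$ for the maximal torus $\mb M$. The restriction to $B$ of a uniform representation is a linear combination of representations $\Ind_{TV}^B\chi$, where $\mb V\subset\mb U$ is a rational product of root subgroups and $\chi$ is a character of $T$.
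\end{theorem}

Liu and Prasad reduce this case to a question on Green functions, and they point out that no Mackey formula is available for restricting these to $B$. We avoid such a formula by proving an identity on $G$ itself. Let $\Phi^+$ be the set of positive absolute roots, and $W$ the absolute Weyl group. An \emph{ideal} is a subset $I\subset\Phi^+$ which contains, together with a root, all larger roots. The root subgroups indexed by $I$ generate a normal subgroup $\mb V_I$ of $\mb B$. When $I$ is stable under Frobenius, put
\[
\gamma_I:=\Ind_{V_I}^G\one .
\]
For $w\in W$, let $Q_w$ be the Green function \cite{DL76} of the maximal torus of type $w$, extended by zero outside the unipotent elements.

\begin{theorem}\label{thm:green}
For every connected reductive group over a finite field,
\[
\operatorname{Span}_\Q\{Q_w:w\in W\}=\operatorname{Span}_\Q\{\gamma_I: I\text{ a Frobenius-stable ideal}\}.
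\]
\end{theorem}

It follows that the subgroups $U\cap wV_Iw^{-1}$ always suffice in (B). The subgroups $U\cap wUw^{-1}$ do not suffice for $G_2$, by \cite[\S11.3]{LP26}.

\begin{example}[Bad characteristic]
The group $\Sp_4(\mathbb F_2)\simeq S_6$ has six classes of unipotent elements. Its five Green functions span the functions on these classes that take the same value on the two classes of order four. The six subgroups $V_I$ are $1$, $\langle(56)\rangle$, $\langle(56),(12)(34)\rangle$, two elementary abelian groups of order eight, and a Sylow $2$-subgroup. Counting cycle types shows that the $\gamma_I$ span the same space.
\end{example}

Now let $F$ be local, and let $\Delta$ be the set of simple relative roots. For $J\subset\Delta$, let $P_J=L_JU_J$ be the standard parabolic subgroup whose Levi factor has simple roots $J$. Put
\[
A_J:=\{a\in A:\alpha(a)=1\text{ for all }\alpha\in J\},\qquad
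\delta_J(a):=|\det(\operatorname{Ad}a\mid\operatorname{Lie}U_J)|\quad(a\in A).
\]
The \emph{support} of a character $\theta$ of $U$ is the smallest $J$ such that $\theta|_{U_J}=1$. If $\theta$ has support $J$ and $\pi$ has finite length, then $\pi_{U,\theta}$ is a finite-dimensional representation of $A_J$, by \cite{BH03} applied to the Jacquet module. For a character $\eta$ of $A_J$, let $m(\Pi,\theta,\eta)$ be the multiplicity of $\eta$ in the virtual representation $\Pi_{U,\theta}$.

\begin{theorem}\label{thm:local}
Let $\mb G$ be any connected reductive group over a finite extension of $\Q_p$, and let $\Pi$ be a virtual representation with central character $\omega$. Then $\Pi$ satisfies \textup{(A)} if and only if, for every $J\subset\Delta$ and every character $\eta$ of $A_J$, the number $m(\Pi,\theta,\eta)$ has the same value $m_J(\eta)$ for all $\theta$ of support $J$. In that case
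\begin{equation}\label{eq:formula}
[\Pi|_{B_0}]=\sum_{J,\eta}m_J(\eta)\sum_{J'\subset J}(-1)^{|J\setminus J'|}
\bigl[\cind_{AU_{J'}}^{B_0}(\widetilde\eta\,\delta_{J'}\delta_J^{-1})\bigr],
\end{equation}
where $\widetilde\eta$ is any extension of $\eta$ to $A$.
\end{theorem}

The condition holds for every $\Pi$ when $M$ is transitive on the characters with a given support. This covers split groups with connected center, quasi-split adjoint groups, and inner forms of $\GL_n$. For the other quasi-split groups, stability supplies the condition.

\begin{corollary}\label{cor:quasisplit}
Conjecture~\ref{conj} holds for every quasi-split group over a finite extension of $\Q_p$.
\end{corollary}

The introduction of \cite{LP26} takes $\mb G$ quasi-split, whereas the sections in which the conjectures are stated allow any $\mb G$. In that generality they are false.

\begin{theorem}\label{thm:counter}
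Let $G$ be the nonsplit inner form of $\SO_5$ over $\Q_p$, with $p$ sufficiently large. There is a stable sum of supercuspidal representations of $G$ which does not satisfy \textup{(B)}.
\end{theorem}

\begin{remark}
Theorem~\ref{thm:finite} is an equality of characters. In contrast, \eqref{eq:formula} takes place in a Grothendieck group in which many nonzero modules have class zero, and our proof uses this. We do not treat local fields of positive characteristic, which \cite{LP26} also allows.
\end{remark}

We indicate how the proofs go and what they owe to earlier work. For large $p$, the method of De Concini, Lusztig and Procesi \cite{DLP88} reduces Theorem~\ref{thm:green} to a statement on graded Lie algebras. We prove that statement by Lusztig's combination of parabolic induction and Fourier transform \cite{L95,L10}; see also \cite{EM97}. We need it for an arbitrary Frobenius and with $\ell$-integral coefficients. We then show that the scalar products of the $Q_w$ and $\gamma_I$ are rational functions of $q=|F|$ which do not depend on $p$. An arbitrary $q$ is congruent modulo $\ell$ to a large prime, and integrality carries the result from that prime to $q$.

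The conjecture needs only the inclusion ``$\subset$'' in Theorem~\ref{thm:green}. We deduce the other inclusion from a theorem of Precup and Sommers \cite{PS22}. For $\GL_n$, the characters $\gamma_I$ were computed by Gagnon \cite{Ga24}. Graded representations of $W$ attached to ideals are studied in \cite{Ty08,PS22,BHL26}.

Over a local field, we run Kirillov's induction in families, to filter every $B_0$-module according to linear forms on the Lie algebra of $U$. For most linear forms, the category $\mc R(B_0)$ contains an infinite direct sum of copies of the corresponding piece, whose class is therefore zero. We call the remaining forms \emph{toric}. For these we construct an analogue, in an arbitrary reductive group, of the Bernstein--Zelevinsky filtration \cite{BZ77}. It is obtained by moving the minimal parabolic subgroup across one wall at a time, a procedure related to the root exchange arguments of \cite{GGS17}.

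Sections~\ref{sec:graded} and~\ref{sec:scalar} prepare the proofs of Theorems~\ref{thm:finite} and~\ref{thm:green}, which are completed in Section~\ref{sec:finite}. The rest of the paper is independent of these sections. The two filtrations are constructed in Sections~\ref{sec:filtration} and~\ref{sec:toric}. Section~\ref{sec:local} proves Theorem~\ref{thm:local} and Corollary~\ref{cor:quasisplit}, and Section~\ref{sec:counter} proves Theorem~\ref{thm:counter}.

\section{Functions on graded Lie algebras}\label{sec:graded}

In this section $F=\mathbb F_q$, and $p$ is large in terms of the root datum of $\mb G$. We may then use $\mf{sl}_2$-triples, the exponential of nilpotent elements, and a nondegenerate invariant form on $\mf g=\operatorname{Lie}\mb G$, as in characteristic zero. The component groups of centralizers of nilpotent elements, in $\mb G$ and its Levi subgroups, have orders bounded in terms of the root datum. Fix a prime $\ell$ which exceeds this bound and does not divide $p|G|$. Let $\Lambda$ be the ring of integers of $\Ql$.

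Let $\lambda$ be a rational cocharacter of $\mb G$. A subscript $i$ on a $\lambda$-stable subspace of $\mf g$ denotes its part of weight $i$, and a superscript $\lambda$ denotes fixed points. The group $\mb G^\lambda$ has finitely many orbits on $\mf g_2$ \cite[3.5]{L95}. Let $\mc B$ be the variety of Borel subalgebras, and $\mc B_e$ the subvariety of those containing $e$. The connected components of $\mc B^\lambda$ are its $\mb G^\lambda$-orbits. For $\mf b\in\mc B^\lambda$, let $K_{\lambda,\mf b}$ be the direct image of $\Ql$ under the proper map
\[
\{(x,\mf b'):\mf b'\in\mb G^\lambda\mf b,\ x\in\mf b'_2\}\longrightarrow\mf g_2 .
\]

Call an irreducible equivariant local system on an orbit $\mb G^\lambda e\subset\mf g_2$ \emph{principal} if it occurs in a cohomology sheaf of some $K_{\lambda,\mf b}$. Equivalently, the corresponding representation of the component group of $Z_{\mb G^\lambda}(e)$ occurs in $H^*(\mc B_e^\lambda)$. We define two $\Lambda$-modules of functions on $\mf g_2(F)$.
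\begin{itemize}
\item $\mc E_\lambda$ consists of the $\Lambda$-valued functions in the $\Ql$-span of the trace functions of the Frobenius-stable principal local systems, extended by zero.
\item $\mc S_\lambda$ is spanned by the functions $s_{\mf b}:=\sum_{g\in G^\lambda}\one_{g\mf b_2}$, for rational $\mf b\in\mc B^\lambda$.
\end{itemize}

Given $e\in\mf g_2(F)$, choose a rational $\mf{sl}_2$-triple $(e,h,f)$ with $h\in\mf g_0$ and $f\in\mf g_{-2}$, and let $\lambda_e$ be the associated cocharacter. The cocharacter $\nu:=\lambda_e-\lambda$ fixes the triple. Let $\mb P=\mb L\mb N$ be the parabolic subgroup for which $\nu$ has weight zero on $\mf l$ and positive weights on $\mf n$. The following lemma is known from \cite{L95,DLP88}, and we recall the argument.

\begin{lemma}\label{lem:orbit}\leavevmode
\begin{enumerate}
\item The orbit $\mb L^\lambda e$ is open in $\mf l_2$, the group $\mb N^\lambda$ acts transitively on $e+\mf n_2$ with connected stabilizer, and
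\[
\mb G^\lambda e\simeq\mb G^\lambda\times^{\mb P^\lambda}(\mb L^\lambda e+\mf n_2).
\]
The groups $Z_{\mb G^\lambda}(e)$ and $Z_{\mb L^\lambda}(e)$ have the same component group.
\item A principal local system on $\mb G^\lambda e$ restricts to a local system on $\mb L^\lambda e$ which is principal for $\mb L$.
\end{enumerate}
\end{lemma}

\begin{proof}
By $\mf{sl}_2$-theory, $\ad e$ maps $\mf l_0$ onto $\mf l_2$ and $\mf n_0$ onto $\mf n_2$. Since orbits of unipotent groups are closed, $\mb N^\lambda e=e+\mf n_2$. The centralizer of $e$ lies in the parabolic subgroup defined by $\lambda_e$, which meets $\mb G^\lambda$ in $\mb P^\lambda$. Thus $Z_{\mb G^\lambda}(e)=Z_{\mb L^\lambda}(e)\ltimes Z_{\mb N^\lambda}(e)$. The last factor is contracted by $\nu$, hence connected. This proves (1).

Let $\mc C$ be a $\mb P^\lambda$-orbit on $\mc B^\lambda$. The pairs $(x,\mf b)\in\mf p_2\times\mc C$ with $x\in\mf b$ form a vector bundle over $\mc C$. It maps equivariantly to $\mf p_2$, in which $e$ has a dense separable orbit. Hence the fiber $\mc C\cap\mc B_e$ is smooth. It is contracted by $\nu$ onto its fixed locus, and is an affine space bundle over each component of that locus \cite[1.5]{DLP88}. These fixed loci are open and closed in $(\mc B_e^\lambda)^\nu$. Therefore every irreducible representation of the component group occurring in $H^*(\mc B_e^\lambda)$ occurs in $H^*((\mc B_e^\lambda)^\nu)$. Since $\mc B^\nu$ is a disjoint union of copies of the flag variety of $\mb L$, this proves (2).
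\end{proof}

\begin{proposition}\label{prop:graded}
For every rational cocharacter $\lambda$, we have $\mc E_\lambda\subset\mc S_\lambda$.
\end{proposition}

\begin{proof}
We use induction on $\dim\mb G$. It suffices to treat $\phi\in\mc E_\lambda$ supported on one orbit $\mc O=\mb G^\lambda e$, with $e$ rational.

Suppose first that $\nu$ is not central, so that $\mb L\ne\mb G$. For a function $\phi'$ on $\mf l_2(F)$, let $\widetilde\phi'$ be its inflation to $\mf p_2(F)$, extended by zero, and put
\[
i(\phi')(x):=|P^\lambda|^{-1}\sum_{g\in G^\lambda}\widetilde\phi'(gx).
\]
Take for $\phi'$ the restriction of $\phi$ to $\mb L^\lambda e$, extended by zero. By Lemma~\ref{lem:orbit} and Lang's theorem, $\phi=i(\phi')$, and $\phi'$ lies in the module $\mc E_\lambda$ of $\mb L$. For a rational $\lambda$-stable Borel subalgebra $\mf b'$ of $\mf l$, we have $i(s_{\mf b'})=|N^\lambda|^{-1}s_{\mf b'+\mf n}$. The induction hypothesis thus gives $\phi\in\mc S_\lambda$. When $\nu$ is central, $\mc O$ is open. We have therefore shown, for every $\lambda$, that
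\begin{equation}\label{eq:boundary}
\text{a function in $\mc E_\lambda$ which vanishes on the open orbit lies in $\mc S_\lambda$.}
\end{equation}

Now suppose that $\nu$ is central, so that the grading is given by $\ad h$. If $e=0$, then $\mf g_2=0$ and $s_{\mf b}=|G|$ is a unit of $\Lambda$. Assume that $e\ne0$. We claim that, for $\mf b\in\mc B^\lambda$,
\begin{equation}\label{eq:exclusion}
\text{if $\mf b_2$ meets the open orbit of $\mf g_2$, then $\mf b_{-2}$ misses the open orbit of $\mf g_{-2}$.}
\end{equation}
Indeed, we may assume that $e\in\mf b_2$. The bijection $(\ad e)^2:\mf g_{-2}\to\mf g_2$ maps $\mf b_{-2}$ into $\mf b_2$ and $f$ to $-2e$. As $\mf b$ is solvable, $f\notin\mf b$, so $\dim\mf b_{-2}<\dim\mf b_2$. If $\mf b_{-2}$ met the open orbit, which is the orbit of $f$, the same argument would give the opposite inequality.

Equip the Frobenius-stable irreducible equivariant local systems on $\mc O$ with Frobenius structures of finite order. Their trace functions satisfy the orthogonality relations for the component group, whose order is prime to $\ell$. Hence $\phi$ is a $\Lambda$-linear combination of the trace functions of the principal ones, and we may assume that $\phi$ is the trace function of one such system $\mc L$.

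Let $K$ be the intersection cohomology extension of $\mc L$ to $\mf g_2$, and $\phi_K$ its trace function, which takes values in $\Lambda$. By the decomposition theorem \cite{BBD82}, a shift of $K$ is geometrically a summand of some $K_{\lambda,\mf b}$. Thus $\phi_K\in\mc E_\lambda$, and $\mf b_2$ meets $\mc O$.

The annihilator of $\mf b_2$ in $\mf g_{-2}$ is $\mf b_{-2}$. The Fourier--Deligne transform of $K_{\lambda,\mf b}$ is therefore a shift of $K_{-\lambda,\mf b}$. It follows that the Fourier transform $\widehat\phi_K$ lies in $\mc E_{-\lambda}$, and it vanishes on the open orbit by \eqref{eq:exclusion}. By \eqref{eq:boundary} for $-\lambda$, it lies in $\mc S_{-\lambda}$. The inverse Fourier transform takes each generator of $\mc S_{-\lambda}$ to a power of $q$ times a generator of $\mc S_\lambda$. Hence $\phi_K\in\mc S_\lambda$. Finally, $\phi_K-\phi\in\mc S_\lambda$ by \eqref{eq:boundary}.
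\end{proof}

We now recall a theorem of Lusztig \cite{L90} and Shoji \cite{Sh95}, which holds for all $p$ and $q$. If $u\in G$ is unipotent and $\mc B_u$ is the variety of Borel subgroups containing $u$, then
\begin{equation}\label{eq:springer}
Q_w(u)=\sum_i(-1)^i\tr\bigl(\Fr\, w,H^i(\mc B_u,\Ql)\bigr).
\end{equation}
Here $\Fr$ is Frobenius, and $W$ acts through its action on the direct image of $\Ql$ under the Grothendieck--Springer map.

\begin{corollary}\label{cor:large}
Under the hypotheses of this section, every $Q_w$ is a $\Lambda$-linear combination of the $\gamma_I$.
\end{corollary}

\begin{proof}
Identify unipotent and nilpotent elements by the exponential map. Let $e\in\mf g(F)$ be nilpotent and take $\lambda=\lambda_e$. Let $\mb P$ now be the parabolic subgroup with Lie algebra $\mf g_{\ge0}$. The ungraded form of Lemma~\ref{lem:orbit}, which has the same proof \cite[\S3]{DLP88}, says the following. We have
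\[
\mb Ge\simeq\mb G\times^{\mb P}(\mb G^\lambda e+\mf g_{>2}),
\]
and the unipotent radical of $\mb P$ is transitive on $e+\mf g_{>2}$ with connected stabilizer. The groups $Z_{\mb G}(e)$ and $Z_{\mb G^\lambda}(e)$ have the same component group, and each of its irreducible representations occurring in $H^*(\mc B_e)$ occurs in $H^*(\mc B_e^\lambda)$.

Green functions are integer-valued. By \eqref{eq:springer}, the restriction of $Q_w$ to $\mb G^\lambda e$ therefore lies in $\mc E_\lambda$, hence in $\mc S_\lambda$. Inflate it to $\mf g_{\ge2}$ and sum its $G$-conjugates. This expresses $|P|\,Q_w\one_{\mb Ge}$ as a $\Lambda$-linear combination of functions $\sum_{g\in G}\one_{g\mf v}$, where $\mf v=\mf b_2+\mf g_{>2}$. Such a $\mf v$ is an ideal of the rational Borel subalgebra $\mf b_0+\mf g_{>0}$, contained in its nilradical. It is thus $G$-conjugate to some $\operatorname{Lie}\mb V_I$, and the function is $|V_I|\gamma_I$. Sum over the rational nilpotent orbits $\mb Ge$.
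\end{proof}

\section{A lemma on scalar products}\label{sec:scalar}

Here $F=\mathbb F_q$ is any finite field. The group $\mb G$ is determined by $q$, its based root datum, and the automorphism $\sigma$ of finite order induced by Frobenius. We call the last two the \emph{type} of $\mb G$. The functions $Q_w$ and $\gamma_I$ are indexed by sets depending only on the type. Put $\langle\phi,\phi'\rangle:=|G|^{-1}\sum_{g\in G}\phi(g)\phi'(g)$.

\begin{lemma}\label{lem:scalar}
The scalar product of any two of the functions $Q_w$, $\gamma_I$ is the value at $q$ of a rational function in $\Q(x)$, which depends only on the type and on the two indices, and has no pole at a real number greater than $1$.
\end{lemma}

\begin{proof}
By \cite[Theorem~6.9]{DL76}, $\langle Q_w,Q_{w'}\rangle$ is the number of elements of $W$ that $\sigma$-conjugate $w$ to $w'$, divided by the order of the finite torus of type $w$. Since $V_I$ and $V_{I'}$ are normal in $B$, the Bruhat decomposition gives
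\[
\langle\gamma_I,\gamma_{I'}\rangle=|V_I\backslash G/V_{I'}|
=|B|\,q^{-|I|-|I'|}\sum_{w\in W^\sigma}q^{\,l(w)+|I\cap wI'|},
\]
where $l$ is the length function of $W$. Both expressions have the required form.

For the mixed products, consider
\[
Y:=\{(u,\mb B')\in\mb V_I\times\mc B:u\in\mb B'\}.
\]
By \eqref{eq:springer} and the trace formula, $q^{|I|}\langle\gamma_I,Q_w\rangle$ is the alternating trace of $\Fr\,w$ on $H_c^*(Y)$. We compute this cohomology by the localization method of \cite{CS74,GKM98}, as is done for Hessenberg varieties in \cite{Ty08}.

Let $R=\operatorname{Sym}(X^*(\mb T)\otimes\Ql)$ be the $\mb T$-equivariant cohomology of a point, with augmentation ideal $R_+$. The inverse images of the Bruhat cells form a paving of $Y$ by affine spaces. Hence $\mc M:=H^*_{c,\mb T}(Y)$ is free over $R$, and $\mc M/R_+\mc M=H^*_c(Y)$. Restriction to the fixed points $Y^{\mb T}=\{(1,x\mb Bx^{-1}):x\in W\}$ embeds $\mc M$ in the module of functions $W\to R$.

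Being free, $\mc M$ is the intersection of its localizations at the primes of height one. By the localization theorem, at the prime generated by a root $\alpha>0$ we may replace $Y$ by the fixed locus of $(\ker\alpha)^\circ$. At the other primes we may replace it by $Y^{\mb T}$. If $\alpha\notin I$, the fixed locus of $(\ker\alpha)^\circ$ is a disjoint union of projective lines, joining $x$ to $s_\alpha x$. If $\alpha\in I$, each of these lines has an affine line of weight $\alpha$ attached at one of its two fixed points. Consequently
\begin{equation}\label{eq:GKM}
\mc M=\left\{\varphi:W\to R\ \middle|\
\begin{array}{ll}
\varphi(x)\equiv\varphi(s_\alpha x)\pmod\alpha&\text{for all }x\in W,\ \alpha\in\Phi^+,\\
\varphi(x)\equiv0\pmod\alpha&\text{for all }x\in W,\ \alpha\in I
\end{array}\right\}.
\end{equation}

The group $W$ acts on \eqref{eq:GKM} by right translation. To see this, restrict the Grothendieck--Springer map to $\mb T$. Restriction to the $\mb T$-fixed points of its fibers maps the sheaf of equivariant cohomology groups to a constant sheaf. Equivariance of this map can be checked at a regular element of $\mb T$, where it is the definition of the action. Frobenius acts on the part of \eqref{eq:GKM} of polynomial degree $i$ by $q^i$ times the automorphism induced by $\sigma$. Finally, \eqref{eq:GKM} and the actions of $W$ and $\sigma$ are defined over $\Q$ and depend only on the type and on $I$. Thus $q^{|I|}\langle\gamma_I,Q_w\rangle$ is a polynomial in $q$ of the required kind.
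\end{proof}

\section{Proofs of Theorems \ref{thm:finite} and \ref{thm:green}}\label{sec:finite}

\begin{proof}[Proof of Theorem~\ref{thm:green}]
Fix $q$ and $w$. Let $\Gamma(x)$ be the matrix of rational functions given by Lemma~\ref{lem:scalar} for the list consisting of $Q_w$ followed by all the $\gamma_I$. Let $\ell$ be a sufficiently large prime. By Dirichlet's theorem, there are arbitrarily large primes $p'\equiv q\pmod\ell$. Let $\mb G'$ be the group over $\mathbb F_{p'}$ of the same type as $\mb G$. Then
\[
|G'|\equiv|G|\not\equiv0\pmod\ell,\qquad \Gamma(p')\equiv\Gamma(q)\pmod\ell,
\]
where both matrices have $\ell$-integral entries.

Corollary~\ref{cor:large} applies to $\mb G'$. It shows that the first column of $\Gamma(p')$ is a $\Lambda$-linear combination of the other columns. Hence, modulo $\ell$, the first column of $\Gamma(q)$ lies in the span of the others. As this holds for all large $\ell$, it holds over $\Q$. There are therefore $c_I\in\Q$ such that $Q_w-\sum c_I\gamma_I$ is orthogonal to $Q_w$ and to every $\gamma_I$. This rational-valued function is orthogonal to itself, so it is zero.

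For the reverse inclusion we use \cite[Theorem~1.1]{PS22}: over $\C$, every simple constituent of the direct image of the constant sheaf under $\mb G\times^{\mb B}\operatorname{Lie}\mb V_I\to\mf g$ is a summand of the Springer sheaf. By spreading out \cite[\S6]{BBD82}, the same holds for large $p$. The trace function of this direct image is a nonzero multiple of $\gamma_I$. By \eqref{eq:springer}, the trace functions of the Frobenius-stable simple summands of the Springer sheaf are linear combinations of Green functions. So, for large $p$,
\[
\langle\gamma_I,\gamma_I\rangle=\sum_w\frac{\langle\gamma_I,Q_w\rangle^2}{\langle Q_w,Q_w\rangle},
\]
where $w$ runs over representatives of the $\sigma$-conjugacy classes. By Lemma~\ref{lem:scalar} this equality holds for every $q$. It says that $\gamma_I$ equals its orthogonal projection to the span of the Green functions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
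Each $U$-orbit on $G/V_I$ contains a point $wbV_I$, with $w\in N_G(\mb T)$ and $b\in B$. Its stabilizer is $U\cap wV_Iw^{-1}$. Theorem~\ref{thm:green} thus shows that each Green function restricts on $U$ to a linear combination of characters $\Ind_V^U\one$, where $\mb V=\mb U\cap w\mb V_Iw^{-1}$ is a rational product of root subgroups. This proves (B).

We pass to $B$ by the argument of \cite[Corollary~11.4]{LP26}. Let $\Theta$ be a Deligne--Lusztig character, let $t\in T$, and let $U_t$ be its centralizer in $U$. By \cite[Theorem~4.2]{DL76}, the function $u\mapsto\Theta(tu)$ on $U_t$ is a linear combination of Green functions of $Z_{\mb G}(t)^\circ$. Applying the first paragraph to that group, we obtain
\[
\Theta(tu)=\sum_Vc_{t,V}\Ind_V^{U_t}\one(u)=\sum_Vc_{t,V}\Ind_{TV}^B\one(tu),\qquad u\in U_t.
\]
The second equality holds because $t$ has order prime to $p$, so that its fixed points on $U/V$ are $U_t/V$. Every element of $tU$ is $U$-conjugate into $tU_t$, so $\Theta=\sum_Vc_{t,V}\Ind_{TV}^B\one$ on all of $tU$. Multiply by the characteristic function of $tU$, which is a linear combination of characters of $T$, and sum over $t$. This gives the assertion for $B$.

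Finally, $\Ind_{TV}^B\chi$ restricts on $B_0$ to $\Ind_{AV}^{B_0}\chi$. Keeping the terms with $\chi|_Z=\omega$ proves (A).
\end{proof}

\section{A filtration of smooth representations of \texorpdfstring{$B_0$}{B0}}\label{sec:filtration}

From now on $F$ is a finite extension of $\Q_p$, with a nontrivial additive character $\psi_F$. Gothic letters denote Lie algebras over $F$, roots are relative roots, and $\mc U(\mf u)$ is the enveloping algebra of $\mf u$. Recall that the simple root spaces generate $\mf u$.

For $\xi\in\mf u^*$, put $\psi_\xi:=\psi_F\circ\xi\circ\log$, and let $\mf u(\xi)$ be the radical of the form $\xi([\,\cdot\,,\cdot\,])$ on $\mf u$. A \emph{polarization} at $\xi$ is a subalgebra $\mf n\subset\mf u$ which is a maximal isotropic subspace for this form. Then $\psi_\xi$ is a character of $N=\exp\mf n$. The \emph{support} of $\xi$ is the smallest $J\subset\Delta$ with $\xi(\mf u_J)=0$. For this $J$, we have $\mf u_J\subset\mf u(\xi)\subset\mf n$.

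\subsection{Coinvariants in families}
A \emph{family} is a totally disconnected locally compact space $X$, together with subalgebras $\mf c_x\subset\mf u$ of fixed dimension and linear forms $\xi_x$ on $\mf c_x/[\mf c_x,\mf c_x]$, both depending continuously on $x\in X$. For a smooth $U$-module $E$, put $E_x:=E_{\exp\mf c_x,\psi_{\xi_x}}$. Let $E(X)$ be the image of $\Cc(X)\otimes E$ in $\prod_xE_x$.

A vector with zero image in $E_x$ has zero image at all nearby points. Thus $E(X)$ is the space of compactly supported sections of a sheaf with stalks $E_x$, in the sense of \cite[\S1]{BZ76}. The functor $E\mapsto E(X)$ is exact. If $B_0$ acts on the family compatibly with conjugation and $E$ is a smooth $B_0$-module, then so is $E(X)$. We use two operations, both compatible with such actions.
\begin{enumerate}
\item[(F1)] For $Y\subset X$ closed, the sequence $0\to E(X\setminus Y)\to E(X)\to E(Y)\to0$ is exact.
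\item[(F2)] Let $\mf c'_x\supset\mf c_x$ be continuously varying subalgebras with $\dim\mf c'_x/\mf c_x=1$ and $[\mf c'_x,\mf c'_x]\subset\ker\xi_x$. Let $X'\to X$ be the family of all extensions of $\xi_x$ to $\mf c'_x$. Then $E(X)\simeq E(X')$.
\end{enumerate}
To prove (F2), note that a smooth vector has nonzero image only for a bounded set of extensions, locally uniformly in $x$. So pullback of sections defines a map $E(X)\to E(X')$. It is an isomorphism on each stalk over $X$, by Fourier analysis on $\exp\mf c'_x/\exp\mf c_x\simeq F$.

\subsection{The strata}
Choose a basis $X_1,\dots,X_n$ of $\mf u$ consisting of root vectors, ordered by decreasing height, and let $\mf f_j$ be the span of $X_1,\dots,X_j$. Then $[\mf u,\mf f_j]\subset\mf f_{j-1}$. Call $j$ a \emph{jump} of a subalgebra $\mf h$ if $\mf h\cap\mf f_j\ne\mf h\cap\mf f_{j-1}$. If $j_1>\dots>j_d$ are the other indices, then
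\begin{equation}\label{eq:malcev}
s(x):=\exp(x_1X_{j_1})\cdots\exp(x_dX_{j_d})
\end{equation}
identifies $F^d$ with $U/\exp\mf h$.

\begin{proposition}\label{prop:strata}
There are finitely many $A$-stable locally closed subsets $\Sigma\subset\mf u^*$, and polarizations $\mf n_\xi$ depending continuously and $A$-equivariantly on $\xi\in\Sigma$, with the following properties.
\begin{enumerate}
\item The jumps of $\mf n_\xi$ and the set $\{j:\xi(X_j)\ne0\}$ are constant on each $\Sigma$.
\item Let $X_\Sigma:=\{(\xi,uN_\xi):\xi\in\Sigma,\ u\in U\}$ be the family of $U$-conjugates of the pairs $(\mf n_\xi,\xi)$. Every smooth $B_0$-module $E$ has a finite filtration whose quotients are the modules $E_\Sigma:=E(X_\Sigma)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We construct a filtration for each $j=0,\dots,n$, refining the preceding one. A quotient at stage $j$ is given by an $A$-stable locally closed subvariety $\Sigma\subset\mf f_j^*$ and an algebraic, $A$-equivariant family of subalgebras $\mf h_\xi\subset\mf u$ with constant jumps, such that
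\[
\xi([\mf h_\xi,\mf c_\xi])=0,\qquad\text{where }\mf c_\xi:=\mf h_\xi\cap\mf f_j.
\]
The quotient is $E(X)$, where $X=\{(\xi,u\exp\mf h_\xi)\}$ is the family of conjugates of the pairs $(\mf c_\xi,\xi)$. At stage $0$ we take $\mf h=\mf u$, so that $E(X)=E$. By (F1), we may at any time divide $\Sigma$ into finitely many $A$-stable locally closed subvarieties.

Let us pass from $j-1$ to $j$. If $j$ is not a jump of $\mf h_\xi$, extend $\xi$ by $\xi(X_j)=0$ and change nothing else. Otherwise $\mf c'_\xi:=\mf h_\xi\cap\mf f_j$ is of the form $\mf c_\xi\oplus Fz$, and $[\mf h_\xi,z]\subset\mf c_\xi$. Apply (F2). The extensions of $\xi$ to $\mf c'_\xi$ are parametrized by the value $\xi(X_j)$. The group $\exp\mf h_\xi$ translates them through the character $x\mapsto\xi([z,x])$ of $\mf h_\xi$. Let $\mf h'_\xi$ be the kernel of this character; it contains $\mf c'_\xi$. Divide $\Sigma$ so that the jumps of $\mf h'_\xi$ are constant.

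If $\mf h'_\xi=\mf h_\xi$, replace $\Sigma$ by its inverse image in $\mf f_j^*$. If $\mf h'_\xi\ne\mf h_\xi$, then $\exp\mf h_\xi$ is transitive on the extensions, with stabilizer $\exp\mf h'_\xi$. In this case put $\xi(X_j)=0$ and replace $\mf h_\xi$ by $\mf h'_\xi$. In both cases the new family is the family $X'$ of (F2).

At stage $n$, the subalgebra $\mf n_\xi:=\mf h_\xi=\mf c_\xi$ is isotropic. Whenever $\mf h_\xi$ was changed, it was replaced by the orthogonal of a vector outside its radical. This does not change the dimension of its maximal isotropic subspaces, so $\mf n_\xi$ is a polarization. A last subdivision gives (1).
\end{proof}

Fix a stratum $\Sigma$. By (1), all its elements have the same support $J$ and the same stabilizer $\mb S\subset\mb A$. The group $A/S$ acts on the nonzero coordinates as a closed subgroup of some $(F^\times)^k$. We may therefore choose a closed subset $D\subset\Sigma$ with $\Sigma\simeq A/S\times D$. Each $B_0$-orbit on $X_\Sigma\simeq F^d\times A/S\times D$ contains exactly one point $(\xi,N_\xi)$ with $\xi\in D$, and its stabilizer is $SN_\xi$.

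Let $\mc F$ be the space of compactly supported sections of a sheaf of smooth $S$-modules on $D$. Let $N_\xi$ act on the stalk at $\xi$ by $\psi_\xi$, and induce compactly from $SN_\xi$ to $B_0$, fiber by fiber over $D$. This defines a functor $\mc I_\Sigma$ to smooth $B_0$-modules. As a vector space, $\mc I_\Sigma(\mc F)=\Cc(F^d\times A/S)\otimes\mc F$, so $\mc I_\Sigma$ is exact and commutes with direct sums. We have
\begin{equation}\label{eq:fiberwise}
E_\Sigma\simeq\mc I_\Sigma(E(D)).
\end{equation}

Let $\xi\in\mf u^*$ have stabilizer $\mb S$ in $\mb A$, and let $\mf n$ be an $S$-stable polarization at $\xi$. Let $\mu_1,\dots,\mu_d$ be the weights of $\mb S^\circ$ on $\mf u/\mf n$, with multiplicity. We call $\xi$ \emph{toric} if they are linearly independent. Since $\mf n/\mf u(\xi)$ is dual to $\mf u/\mf n$, the weights on $\mf u/\mf u(\xi)$ are $\pm\mu_1,\dots,\pm\mu_d$. Thus the condition does not depend on $\mf n$. The $\mu_i$ are constant along each stratum, so we may speak of toric strata.

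For a character $\chi$ of $A$, put
\[
E_{J,\chi}:=\cind_{AU_J}^{B_0}\chi .
\]
This module lies in $\mc R(B_0)$ \cite[Lemma~7.1]{LP26}. By the theorem of Borel and Serre \cite{BS76}, it is the restriction to $B_0$ of the Steinberg representation $\St_J$ of $L_J=P_J/U_J$, twisted by $\chi$; see \cite[Theorem~6.1]{LP26}.

\begin{lemma}\label{lem:room}
Let $\Sigma$ have support $J$, and put $\eta=\chi|_{A_J}$. Then $E_{J,\chi}(D)$ contains $\Cc(D)\otimes\cind_{A_J}^S\eta$. If $\Sigma$ is not toric, it contains a countably infinite direct sum of copies of this module.
\end{lemma}

\begin{proof}
Realize $E_{J,\chi}$ on $\Cc(U_J\backslash U)$. With $s$ as in \eqref{eq:malcev}, the integrals
\[
\int_{U_J\backslash N_\xi}\varphi(s(x)n)\psi_\xi(n)^{-1}\,dn
\]
identify $E_{J,\chi}(D)$ with $\Cc(D\times F^d)$. The group $S$ acts through its diagonal action on $F^d\simeq\mf u/\mf n_\xi$, twisted by a character extending $\eta$.

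We claim that the kernel of $S$ on $F^d$ is $A_J$. It contains $A_J$, which acts trivially on $\mf u/\mf u_J$. Conversely, an element $a$ of the kernel acts trivially on $\mf u/\mf n_\xi$ and on its dual, hence on an $S$-stable complement of $\mf u(\xi)$. By the Poincar\'e--Birkhoff--Witt theorem, $a$ fixes every element of $\mc U(\mf u)\xi$. For $\alpha\in J$, the form $\xi$ is nonzero on the ideal generated by $\mf g_\alpha$. So some element of $\mc U(\mf u)\xi$ is nonzero on $\mf g_\alpha$, and $\alpha(a)=1$.

Consequently the open subset $(F^\times)^d$ of $F^d$ is $S$-equivariantly homeomorphic to $S/A_J\times D'$, with trivial action on $D'$. The space $D'$ is infinite when the $\mu_i$ are linearly dependent.
\end{proof}

\section{A Bernstein--Zelevinsky filtration for toric forms}\label{sec:toric}

We first recall some relative structure theory. For a root $\beta$, every nonzero $f_\beta\in\mf g_{-\beta}$ belongs to an $\mf{sl}_2$-triple $(e_\beta,\beta^\vee,f_\beta)$ with $e_\beta\in\mf g_\beta$. Hence $[\mf m,f_\beta]=\mf g_{-\beta}$, and the root spaces are irreducible $\mf m$-modules over $F$.

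Let $\mb L\supset\mb M$ be the centralizer of a subtorus of $\mb A$. Fix a nondegenerate invariant form on $\mf g$. A nondegenerate character of $\mf u\cap\mf l$ is given by pairing with an element $f=\sum f_\beta$, where $\beta$ runs over the simple roots of $\mb L$ and every $f_\beta$ is nonzero. Suitable linear combinations of the $e_\beta$ and of the $\beta^\vee$ complete $f$ to a triple
\begin{equation}\label{eq:triple}
(e,h,f),\qquad e\in\mf u\cap\mf l,\quad h\in\mf a,\quad\beta(h)=2\text{ for every simple root $\beta$ of $\mb L$}.
\end{equation}
Thus $[\mf m,f]=\bigoplus_\beta\mf g_{-\beta}$, and the $M$-orbits of nondegenerate characters are open. There are finitely many of them, because $A$ acts cocompactly on the set of such characters.

Now let $\xi\in\mf u^*$ be toric, with stabilizer $\mb S$ and weights $\mu_1,\dots,\mu_d$. Put $\mb L=Z_{\mb G}(\mb S^\circ)$. Write $\mf g[\mu]$ and $\mf u[\mu]$ for the weight spaces of $\mb S^\circ$, so that $\mf u[0]=\mf u\cap\mf l$.

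\begin{lemma}\label{lem:levi}
The form $\xi$ vanishes on $\mf u[\mu]$ for $\mu\ne0$, and restricts to a nondegenerate character of $\mf u[0]$. The ideal $\mf k$ of $\mf u$ generated by $\mf u[0]$ is contained in $\mf u(\xi)$.
\end{lemma}

\begin{proof}
The vanishing holds because $\mb S$ fixes $\xi$. As $0$ is not a weight of $\mf u/\mf u(\xi)$, we have $\mf u[0]\subset\mf u(\xi)$, so $\xi$ is a character of $\mf u[0]$. If it vanished on a simple root space of $\mb L$, then $\mb S$ would contain a torus which is not central in $\mb L$. So it is nondegenerate.

Take the triple \eqref{eq:triple} for this character, and call the eigenvalues of $\ad h$ \emph{degrees}. Then $\xi$ vanishes outside degree $2$, and $\mf u[0]$ lies in degrees at least $2$. Choose homogeneous vectors $x_i\in\mf u[\mu_i]$ and $y_i\in\mf u[-\mu_i]$ forming a basis of $\mf u$ modulo $\mf u(\xi)$. Since $\xi([x_i,y_i])\ne0$, their degrees add up to $2$.

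The space $\mf u\,\mc U(\mf u)\xi$ is spanned by the forms $m\xi$, where $m$ is a nonconstant ordered monomial in the $x_i$ and $y_i$. If $m\xi$ is nonzero on $\mf u[0]$, then $m$ has weight zero. By linear independence, $m$ contains each $x_i$ as often as $y_i$, so it has positive degree. But then $m\xi$ vanishes in degrees at least $2$, a contradiction. Hence $\xi([\mf u,\mf k])=0$.
\end{proof}

We keep this triple. The form $\xi$ is the pairing with $f$ on all of $\mf u$, and
\begin{equation}\label{eq:radical}
\mf u(\xi)\cap\mf u[\mu]=\ker\bigl(\ad f:\mf u[\mu]\to\mf g[\mu]/\mf u[\mu]\bigr)\qquad(\mu\ne0).
\end{equation}
The next lemma finds a wall that we can cross.

\begin{lemma}\label{lem:wall}
If $d>0$, there is $\alpha\in\Delta$ such that $\alpha(h)\ge1$, $\dim\mf g_\alpha=1$ and $\mf u(\xi)\subset\mf u_{\{\alpha\}}$.
\end{lemma}

\begin{proof}
One of $x_1,y_1$ has positive degree. So there are positive roots $\alpha$ with $\alpha(h)\ge1$ and $\mf g_\alpha\not\subset\mf u(\xi)$. Choose one of minimal height.

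Suppose that $\alpha$ is not simple. Then there are positive roots $\beta,\beta'$ with sum $\alpha$, and vectors $x\in\mf g_\beta$, $x'\in\mf g_{\beta'}$, such that $[x,x']\notin\mf u(\xi)$. By Lemma~\ref{lem:levi}, neither vector lies in $\mf k$. Since $\mf u(\xi)$ is a subalgebra, we may assume that $x\notin\mf u(\xi)$.

The weight $\mu'$ of $x'$ is nonzero, and it is a difference of two of the $\pm\mu_i$. By linear independence it is not itself one of the $\pm\mu_i$. So \eqref{eq:radical} shows that $\mf u[\mu']$ is stable under $\ad f$, and hence under the whole triple. Its part of positive degree is then contained in $[e,\mf u[\mu']]\subset\mf k$. Therefore $\beta'(h)\le0$ and $\beta(h)\ge1$. This contradicts the choice of $\alpha$, so $\alpha$ is simple.

Put $\mu=\alpha|_{\mb S^\circ}$ and $k=\alpha(h)$. The irreducible $\mf l$-submodules of $\mf g[\mu]$ are sums of root spaces. Let $\mf r$ be the one containing $\mf g_\alpha$, and let $\mf r_j$ be its part of degree $j$. The map in \eqref{eq:radical} has rank one and is nonzero on $\mf g_\alpha$. It respects degrees and irreducible summands. Thus $[f,\mf u\cap\mf r_j]\subset\mf u$ for $j<k$. As $\mf u\cap\mf r_j$ is $\mf m$-stable, the same holds with $f$ replaced by any negative simple root vector of $\mb L$.

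If $\mf u\cap\mf r_j\ne0$ for some $j<k$, then repeated lowering produces a nonzero vector of $\mf u\cap\mf r$ killed by all negative root vectors of $\mb L$. It generates $\mf r$ under $\mf m+\mf u[0]$, so $\mf r\subset\mf u$. This contradicts $[f,\mf g_\alpha]\not\subset\mf u$. Hence $\mf u\cap\mf r_{k-2}=0$.

Since $k\ge1$, the map $\ad f:\mf r_k\to\mf r_{k-2}$ is injective. The map in \eqref{eq:radical} is therefore injective on $\mf u\cap\mf r_k$. It follows that $\mf u\cap\mf r_k=\mf g_\alpha$ is a line, and that the kernel is the sum of the other root spaces in $\mf u[\mu]$. Finally, $\mf g_{2\alpha}=[\mf g_\alpha,\mf g_\alpha]=0$, so $\mf u=\mf g_\alpha\oplus\mf u_{\{\alpha\}}$ and $\mf u(\xi)\subset\mf u_{\{\alpha\}}$.
\end{proof}

\begin{proposition}\label{prop:BZ}
Let $\xi\in\mf u^*$ be toric with stabilizer $S$, and let $\mf n$ be an $S$-stable polarization at $\xi$. There is a finite list of triples $(U_i,\theta_i,\kappa_i)$ such that, for every smooth representation $\pi$ of $G$, the $S$-module $\pi_{N,\psi_\xi}$ has a filtration with quotients
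\[
\cind_{S_i}^S(\pi_{U_i,\theta_i}\otimes\kappa_i).
\]
Here $U_i$ is the unipotent radical of a minimal parabolic subgroup containing $M$, $\theta_i$ is a character of $U_i$ whose stabilizer $S_i$ in $A$ lies in $S$, and $\kappa_i$ is a character of $S_i/A_\Delta$.
\end{proposition}

\begin{proof}
We may change the polarization freely. Indeed, $\pi_{N,\psi_\xi}\simeq(\pi\otimes\cind_N^U\psi_\xi^{-1})_U$. By Kirillov's theory \cite{Mo65,vD78}, the $U$-module $\cind_N^U\psi_\xi^{-1}$ is irreducible and independent of $\mf n$. By Schur's lemma, changing $\mf n$ twists the action of $S$ by a character of $S/A_\Delta$ which does not depend on $\pi$. Recall also that $S$-stable polarizations always exist, by the construction in Proposition~\ref{prop:strata}.

We argue for all minimal parabolic subgroups containing $M$ at once. We use induction on $d$ and, for fixed $d$ and $f$, on $\tr(\ad h\mid\mf u)$. If $d=0$, then $N=U$ and there is nothing to prove.

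Let $d>0$, take $\alpha$ as in Lemma~\ref{lem:wall}, and put $\mf v=\mf u_{\{\alpha\}}$ and $\mu=\alpha|_{\mb S^\circ}$. The hyperplane $\mf v$ contains $\mf u(\xi)$, so $\xi([\,\cdot\,,\cdot\,])$ has rank $2d-2$ on $\mf v$. Any $S$-stable polarization of $\mf v$ is thus a polarization of $\mf u$, and may be taken as $\mf n$. The weights on $\mf u/\mf n$ are then $\mu$ and the $d-1$ weights on $\mf v/\mf n$.

Let $\mf u':=\mf v\oplus\mf g_{-\alpha}$ be the nilradical of the adjacent minimal parabolic subalgebra, and let $\xi'$ be the pairing with $f$ on $\mf u'$. It agrees with $\xi$ on $\mf v$, and its stabilizer is $\mb S$. The form $\xi'([\,\cdot\,,\cdot\,])$ has rank $2d$ or $2d-2$ on $\mf u'$.

Suppose that the rank is $2d$. Then $\mf n\subset\mf v$ is also a polarization of $\mf u'$ at $\xi'$. Replacing $\mu$ by $-\mu$ preserves linear independence, so $\xi'$ is toric. The module $\pi_{N,\psi_\xi}$ and the triple $(e,h,f)$ are unchanged, and $\tr(\ad h\mid\mf u')<\tr(\ad h\mid\mf u)$. The induction hypothesis applies.

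Suppose that the rank is $2d-2$. Choose an $S$-stable polarization $\mf n'$ of $\mf u'$ at $\xi'$. By counting dimensions, $\mf n:=\mf n'\cap\mf v$ is a polarization of $\mf v$, of codimension one in $\mf n'$. Let $\varepsilon$ be a nonzero linear form on $\mf u'/\mf v$, and put $\xi_t=\xi'+t\varepsilon$ for $t\in F$. As $\varepsilon$ vanishes on $[\mf u',\mf u']$, the subalgebra $\mf n'$ is a polarization at every $\xi_t$.

By (F2), $\pi_{N,\psi_\xi}$ is the space of compactly supported sections of an $S$-equivariant sheaf on the $t$-line, with stalks $\pi_{N',\psi_{\xi_t}}$. Since $\mu\ne0$, the $S$-orbits on this line are $\{0\}$ and finitely many open orbits. We obtain a filtration with quotients
\[
\cind_{S_t}^S\pi_{N',\psi_{\xi_t}},
\]
one for each orbit. Here $S_t$ is the stabilizer of $\xi_t$ in $A$, which is $S$ for $t=0$ and $S\cap\ker\alpha$ otherwise. The $d-1$ weights on $\mf u'/\mf n'=\mf v/\mf n$ remain linearly independent on $(\ker\mu)^\circ$. So every $\xi_t$ is toric, and induction on $d$ finishes the proof.
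\end{proof}

\section{Proof of Theorem \ref{thm:local}}\label{sec:local}

We regard a finite-length representation $\sigma$ of $L_J$ as a $B_0$-module on which $U_J$ acts trivially. It lies in $\mc R(B_0)$, being a quotient of $\Ind_{P_J}^G\sigma$.

\begin{lemma}\label{lem:compare}
Let $\Sigma$ be a stratum of support $J$. Let $\chi$ be a character of $A$ equal to $\omega$ on $Z\cap A$, and put $\eta=\chi|_{A_J}$. Let $\sigma_k$ be finitely many irreducible representations of $L_J$ on which $A_J$ acts by $\eta$, and let $c_k\in\C$. Suppose that $\sum_kc_k\dim(\sigma_k)_{U,\theta}=m$ for every $\theta$ of support $J$. Then
\[
\sum_kc_k[(\sigma_k)_\Sigma]=m\,[(E_{J,\chi})_\Sigma]\quad\text{in }K_0^\omega(B_0)\otimes\C .
\]
\end{lemma}

\begin{proof}
Let $E$ be one of the modules $\sigma_k$ or $E_{J,\chi}=\St_J\otimes\chi$.

Suppose first that $\Sigma$ is not toric. The space $E(D)$ has countable dimension, and $A_J$ acts on it by $\eta$. Hence $E(D)^{\oplus\mathbb N}$ is a quotient of a countable direct sum of copies of $\Cc(D)\otimes\cind_{A_J}^S\eta$. By Lemma~\ref{lem:room} and \eqref{eq:fiberwise}, the module $E':=(E_\Sigma)^{\oplus\mathbb N}$ is a subquotient of $E_{J,\chi}$, so it lies in $\mc R(B_0)$. From $E'\simeq E'\oplus E_\Sigma$ we get $[E_\Sigma]=0$. Both sides of the identity are zero.

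Now let $\Sigma$ be toric. By Lemma~\ref{lem:levi}, its elements are nondegenerate characters of the same algebra $\mf u[0]$, and
\[
\mf n_\xi=\mf u(\xi)+\sum_{\mu\ne\mu_1,\dots,\mu_d}\mf u[\mu].
\]
Thus an element of $M$ carrying one point of $\Sigma$ to another also matches their polarizations. The $M$-orbits divide $D$ into finitely many open subsets, which can be treated separately. So assume that $D$ lies in the orbit of a point $\xi\in D$. Choose a continuous section of $M\to M\xi$. Since $M$ centralizes $S$, its action on $\sigma_k$ and on $\St_J$ gives
\[
E_\Sigma\simeq\Psi(E_{N_\xi,\psi_\xi}),\qquad\text{where }\Psi(\tau):=\mc I_\Sigma(\Cc(D)\otimes\tau).
\]
The functor $\Psi$ is exact. By Lemma~\ref{lem:room}, it takes $\cind_{A_J}^S\eta$ and all its quotients into $\mc R(B_0)$.

Apply Proposition~\ref{prop:BZ} to the group $L_J$. All the spaces $E_{U_i,\theta_i}$ are finite-dimensional, so we can filter them by characters $\tau$ of $S_i$. This filters $E_{N_\xi,\psi_\xi}$ by modules $\cind_{S_i}^S\tau$, where $\tau$ extends $\eta$.

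Suppose that $\theta_i$ is trivial on the root group of a simple root $\beta$ of $U_i$. Put $S':=\{a\in S_i:|\beta(a)|=1\}$. Then $A_J\subset S'$ and $S_i/S'\simeq\mathbb Z$, so there is an exact sequence
\[
0\longrightarrow\cind_{S'}^S\tau\longrightarrow\cind_{S'}^S\tau\longrightarrow\cind_{S_i}^S\tau\longrightarrow0 .
\]
Its terms are quotients of $\cind_{A_J}^S\eta$. Therefore $[\Psi(\cind_{S_i}^S\tau)]=0$.

If $\theta_i$ is nondegenerate, then $S_i=A_J$. We conclude that
\[
[E_\Sigma]=\Bigl(\sum_{\theta_i\text{ nondegenerate}}\dim E_{U_i,\theta_i}\Bigr)\,[\Psi(\cind_{A_J}^S\eta)],
\]
where for $E=E_{J,\chi}$ the coinvariants are those of $\St_J$. Each pair $(U_i,\theta_i)$ in this sum is $L_J$-conjugate to a pair $(U\cap L_J,\theta)$ with $\theta$ of support $J$. So it contributes $1$ for $\St_J$ and $m$ for $\sum_kc_k\sigma_k$.
\end{proof}

\begin{lemma}\label{lem:generic-constant}
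Let $V\subset U$ be a closed subgroup normalized by $A$. The characters of $U$ that are trivial on $V$ form an $F$-subspace of $(\mf u/[\mf u,\mf u])^*$. The space $(\cind_{AV}^{B_0}\chi)_{U,\theta}$ is zero for $\theta$ outside this subspace. For $\theta$ of support $J$ inside it, this space is a character of $A_J$ which does not depend on $\theta$.
\end{lemma}

\begin{proof}
Some cocharacter of $\mb A$ acts on all simple root spaces by $t\mapsto t^r$, with $r>0$. The characters trivial on $V$ thus form an additive group stable under multiplication by $r$-th powers, and these powers generate $F$ additively. By Frobenius reciprocity, the coinvariants vanish unless $\theta|_V=1$, and they are then given by integration against $\theta^{-1}$ over $V\backslash U$. The group $A_J$ acts on this integral by $\chi$ times its modulus on $V\backslash U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
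Suppose that $\Pi$ satisfies (A). The multiplicity of $\eta$ in $E_{U,\theta}$ is finite and additive in $E\in\mc R(B_0)$. By Lemma~\ref{lem:generic-constant}, $m(\Pi,\theta,\eta)$ is therefore constant on a dense subset of the characters of support $J$. It is also constant on $M$-orbits, which are open. Hence it is constant.

Conversely, suppose that the numbers $m_J(\eta)$ exist. Put
\[
\{J,\chi\}:=\sum_{\Sigma\text{ of support }J}[(E_{J,\chi})_\Sigma].
\]
For $\Sigma$ of support $J$, the exact functor $E\mapsto E_\Sigma$ factors through the coinvariants $E_{U_J}$. Decompose the virtual Jacquet module $\Pi_{U_J}$ into irreducible representations, and group these according to their characters on $A_J$. Proposition~\ref{prop:strata} and Lemma~\ref{lem:compare} give
\begin{equation}\label{eq:first}
[\Pi|_{B_0}]=\sum_{J,\eta}m_J(\eta)\,\{J,\widetilde\eta\}.
\end{equation}

Next apply Proposition~\ref{prop:strata} to $E_{J,\chi}$ itself. The group $U_J$ acts trivially on every $(E_{J,\chi})_\Sigma$. It therefore fixes each point of $X_\Sigma$ with nonzero stalk, and acts trivially on that stalk. So only strata of support $J'\subset J$ contribute. Integration over $U_J\backslash U_{J'}$ identifies $(E_{J,\chi})_{U_{J'}}$ with $E_{J',\chi\delta_{J'}\delta_J^{-1}}$. Hence
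\[
[E_{J,\chi}]=\sum_{J'\subset J}\{J',\chi\delta_{J'}\delta_J^{-1}\}.
\]
M\"obius inversion gives $\{J,\chi\}=\sum_{J'\subset J}(-1)^{|J\setminus J'|}[E_{J',\chi\delta_{J'}\delta_J^{-1}}]$. Substituting in \eqref{eq:first} proves \eqref{eq:formula}, and with it (A).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:quasisplit}]
Let $\mb T_{\mathrm{ad}}$ be the image of the torus $\mb M$ in the adjoint group. Conjugation by $t\in\mb T_{\mathrm{ad}}(F)$ preserves every strongly regular stable conjugacy class. A virtual representation is determined by its character on such classes, so $t$ fixes every stable $\Pi$, and hence every $\Pi_\omega$. It also fixes $A$ pointwise.

Since $\mb G$ is quasi-split, $\mb T_{\mathrm{ad}}(F)\simeq\prod_{\alpha\in\Delta}F_\alpha^\times$, where $F_\alpha$ is a finite extension of $F$ over which $\mf g_\alpha$ is a line. This group acts transitively on the characters of $U$ with a given support. The condition of Theorem~\ref{thm:local} therefore holds for $\Pi_\omega$. This proves (A), and (B) follows by restriction to $U$.
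\end{proof}

\section{The nonsplit special orthogonal group in five variables}\label{sec:counter}

We prove Theorem~\ref{thm:counter}. Let $F=\Q_p$, let $F'$ be its unramified quadratic extension, and equip $V_0=F'\oplus F$ with the anisotropic form
\[
Q(z,t)=N_{F'/F}(z)+pt^2 .
\]
Let $G$ be the special orthogonal group of the sum of $V_0$ and a hyperbolic plane. Then $M=F^\times\times\SO(V_0)$ and $U\simeq V_0$. The lattices
\[
U(i):=\{y\in V_0:Q(y)\in p^i\mathbb Z_p\},\qquad i\in\mathbb Z,
\]
decrease strictly, and each element of $M$ shifts the index $i$ by an even integer.

There are two conjugacy classes of maximal parahoric subgroups, with reductive quotients $\SO_4^-(\mathbb F_p)$ and $\SO_3(\mathbb F_p)\times\SO_2^-(\mathbb F_p)$. Let $K$ be the one of the first kind attached to the sum of $U(0)$ and the standard hyperbolic lattice. Then $G=KMU$ and $K\cap U=U(0)$. The image of $K\cap U$ in $\SO_4^-(\mathbb F_p)$ is the maximal unipotent subgroup $U(0)/U(1)$.

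We use the main theorem of DeBacker and Reeder \cite{DR09}. To a depth-zero character in general position of an unramified elliptic torus, they attach a packet of supercuspidal representations on each pure inner form. The members are compactly induced from cuspidal Deligne--Lusztig representations, attached to that torus, of reductive quotients of maximal parahoric subgroups. For large $p$, the sum of the members on each form is stable.

Apply this to the Coxeter torus of $\SO_5$, whose reduction has $p^2+1$ points. Of our two reductive quotients, exactly the first contains this torus. We obtain a stable representation
\[
\Pi=\cind_K^G\rho,
\]
where $\rho$ is a nonzero sum of cuspidal representations of $\SO_4^-(\mathbb F_p)$.

By Mackey theory, $\Pi_{U,\theta}\ne0$ if and only if the restriction to $U(0)$ of some $M$-conjugate of $\theta$ occurs in $\rho$. By cuspidality, $\rho|_{U(0)}$ is a sum of nontrivial characters of $U(0)/U(1)$. For $\theta\ne1$, let $i(\theta)$ be the largest $i$ with $\theta|_{U(i)}\ne1$. Then $\Pi_{U,\theta}=0$ on the nonempty open set where $i(\theta)$ is odd. On the other hand, $\Pi_{U,\theta}\ne0$ on a nonempty open set of characters with $i(\theta)=0$.

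If $\Pi$ satisfied (B), then Lemma~\ref{lem:generic-constant} would make $\dim\Pi_{U,\theta}$ constant outside finitely many proper subspaces. Such subspaces cannot cover either of the two open sets. This proves Theorem~\ref{thm:counter}.\qed

\end{document}
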